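\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\mX}{{\check X}}
\newcommand{\mH}{{\check H}}
\newcommand{\mcX}{{\check{\mathcal X}}}
\newcommand{\mtau}{{\check\tau}}
\newcommand{\mD}{{\check\Delta}}
\DeclareMathOperator{\spec}{spec}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[pr]{Definition}
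\newtheorem{example}[pr]{Example}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Motivic integral of Calabi-Yau varieties and mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the motivic integral of a Calabi-Yau variety with a toric degeneration, in any dimension, is the Hirzebruch genus of its mirror twisted by the polarization, provided that the mirror is smooth. This follows from a duality, valid also for singular mirror pairs, which exchanges the ramification index of the ground field with the power of the polarization. Secondly, we compute the $p$-adic volume of Batyrev-Borisov complete intersections near the large complex structure limit in terms of the orbifold Hirzebruch genus of the mirror. Finally, we compute the motivic integral of every Calabi-Yau threefold with a maximally degenerate projective Kulikov model.
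\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivic integral and the Hirzebruch genus.}
Let $K$ be a field complete with respect to a discrete valuation $v$, with ring of integers $R$, uniformizer $t$ and perfect residue field $k$. Let $X$ be a smooth projective $K$-variety of dimension $n$ with a nowhere vanishing $n$-form $\omega$. Choose a weak N\'eron model of $X$, let $V_i$ be the components of its special fiber and $m_i$ the order of $\omega$ along $V_i$, and scale $\omega$ so that $\min m_i=0$. Loeser and Sebag (\cite{ls}) showed that the class\footnote{In mixed characteristic one identifies the classes of universally homeomorphic varieties; see (\cite{cns}).}
\begin{equation}\label{def}
\int_X=\sum_i[V_i]\,\bL^{-m_i}\ \in\ \cM_k=K_0(Var_k)[\bL^{-1}],\qquad \bL=[\bA^1],
\end{equation}
depends on $X$ alone. For $k=\bF_q$, counting its points gives $q^n\int_{X(K)}|\omega|$. We write $X_e$ for the base change of $X$ to a finite extension $K_e$ of ramification index $e$.

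Kazhdan asked for a cohomological formula for this volume (see the acknowledgements in \cite{sv}). For semi-stable abelian varieties the answer comes from N\'eron models. Stewart and Vologodsky (\cite{sv}, Theorem 1) found it for semi-stable K3 surfaces over $\bC((t))$. In the maximally degenerate case it reads
\begin{equation}\label{svf}
\int_{X_e}=\Big(\frac{e^2r_2}{2}+2\Big)(1+\bL^2)+(20-e^2r_2)\,\bL,
\end{equation}
where $r_2$ is an invariant of the monodromy. In higher dimension the integral can be written as a sum over the strata of a model (\cite{ns}, \cite{bn}), and there are results on the poles of its generating series (\cite{hn}). Nicaise, Overholser and Ruddat (\cite{nor}) proposed to compute it for the toric degenerations of Gross and Siebert, and did so for the quartic surface and its mirror.

Our starting point is that the coefficients in (\ref{svf}) are Euler characteristics on the mirror. For a line bundle $H$ on a smooth projective variety $V$ set
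$$\chi_y(V,H)=\sum_p\chi(V,\Omega^p_V\otimes H)\,y^p.$$
If $(\mX,\mH)$ is a K3 surface of degree $r_2$, the Riemann-Roch theorem turns (\ref{svf}) into
\begin{equation}\label{mf}
\int_{X_e}=(-1)^n\,\chi_{-\bL}(\mX,\mH^{e}).
\end{equation}
In this paper we prove (\ref{mf}) in every dimension, for the mirror constructions of Gross-Siebert and of Batyrev-Borisov. For these varieties the answer to Kazhdan's question is therefore a Riemann-Roch number of the mirror, in which $c_1(\mH)$ takes the place of the logarithm of the monodromy. We have not found (\ref{mf}) in the literature. We do not prove it for arbitrary maximal degenerations; outside the two constructions our only result is Theorem \ref{th4}, on threefolds.

The general facts that we need are collected in \S\ref{prel}. We now describe the other sections.

\subsection{Motivic integral of toric degenerations.}
In \S\ref{pairs} we define admissible toric degenerations $(\cX,H,\omega)$ over $R$, and mirror pairs of them. The special fiber of $\cX$ is a union of tori. Along each torus $\cX$ is described by two collections of lattice polytopes, which the mirror interchanges. Legendre dual simple degenerations (\cite{gs1}, \cite{gs2}, \cite{gs3}) are examples, and so are the anticanonical pencils of dual reflexive polytopes over any $R$. The generic fiber $X$ may have Gorenstein toric singularities, in which case its motivic integral lies in the completion $\widehat\cM_k$.

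\begin{Th}\label{th1}
Let $(\cX,H,\omega)$ be an admissible toric degeneration of relative dimension $n$ over $R$, and let $(\mcX,\mH,\check\omega)$ be a mirror of it over $\bC[[t]]$. Assume that the generic fiber $\mX$ is smooth. Then, for every finite extension $K_e\supset K$ of ramification index $e$,
$$\int_{X_e}=\sum_{p=0}^n(-1)^{n-p}\,\chi(\mX,\Omega^p_{\mX}\otimes\mH^{e})\,\bL^p.$$
If $X$ is smooth, this holds before completion. If the residue field of $K_e$ has $q$ elements, the value of the right-hand side at $\bL=q$ is $q^n\int_{X(K_e)}|\omega|$.
\end{Th}

The residue characteristic is arbitrary and the extension may be wild. For simple degenerations of dimension at most $3$ the smoothness assumption is automatic.

The idea of the proof is to view the two sides of (\ref{mf}) as boundary values of one function of two variables. Let $R=\bC[[t]]$. The motivic integral of $X_e$ lifts to a class $\cI(\cX_e)$ of varieties over the special fiber of $\cX$, so it has a Hirzebruch genus twisted by any power of $H$ (\S\ref{genus}). Set
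$$F_{\cX}(e,m)=\chi_{-\bL}\big(\cI(\cX_e),H^m\big),\qquad e\geq1,\ m\in\bZ.$$
We write $\chi_y^{st}$ for the stringy genus, which equals $\chi_y$ on smooth varieties.

\begin{Th}\label{th2}
Let $\cX$, $\mcX$ be any mirror pair over $\bC[[t]]$. Then $F_{\cX}$ is a polynomial in $e$, $m$ and $\bL$, and
$$F_{\cX}(e,m)=(-1)^nF_{\mcX}(m,e),\qquad F_{\cX}(0,m)=\chi^{st}_{-\bL}(X,H^m).$$
In particular, $\chi_{y}\big(\int_{X_e}\big)=(-1)^n\chi^{st}_{y}(\mX,\mH^e)$.
\end{Th}

The symmetry holds one stratum at a time. A divisor along which the log structure is singular enters $F_\cX$ twice, through the volume of the arcs that meet it and through its own Hirzebruch genus. The two contributions combine into the symmetric function (\ref{beta}).

At $e=m=0$ one recovers the mirror symmetry of the $\chi_y$-genus, known for toric complete intersections (\cite{bb}) and for smooth Gross-Siebert pairs (\cite{gs2}). A symmetric kernel plays a similar part in the mirror theorem of Borisov and Libgober for elliptic genera (\cite{bl}). There is also a symplectic relative of (\ref{mf}): Jeffs, Yao and Zhao (\cite{jyz}) identify the fixed point Floer cohomology of Dehn twists of a surface with the cohomology of twisted polyvector fields on its mirror.

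\subsection{The $p$-adic volume of complete intersections.}\label{ibb}
Let $M$ be a lattice of rank $n+r$ and $\Sigma$ a complete simplicial fan in $M_\bR$ with primitive ray generators $m_a$, $a\in A$. Let $P$ be its complex toric variety, with toric divisors $D_a$. Fix a partition $A=A_1\sqcup\dots\sqcup A_r$ such that each $E_i=\sum_{a\in A_i}D_a$ is Cartier and nef, and let $\mX\subset P$ be the intersection of general members of $|E_1|,\dots,|E_r|$. The Batyrev-Borisov mirrors of $\mX$ are compactifications of the varieties
$$X=\{f_1=\dots=f_r=0\}\subset\spec K[M],\qquad f_i=\sum_{a\in A_i}c_ax^{m_a}-1,\quad c_a\in K^*.$$
We equip $X$ with the form $\omega=d\log x_1\cdots d\log x_{n+r}/df_1\cdots df_r$. Compactifying adds a set of measure zero. In \S\ref{sbb} we prove the following result.

\begin{Th}\label{th3}
Let $k=\bF_q$, with $q$ prime to the multiplicities of the cones of $\Sigma$. Assume that $H=\sum_av(c_a)D_a$ is an ample Cartier divisor. Then $X$ is smooth and
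$$q^n\int_{X(K)}|\omega|=(-1)^n\sum_{\eta\in G}J(\eta)\,\chi_{-q}(\mX_\eta,H).$$
If $\mX$ avoids the singular locus of $P$, the right-hand side is $(-1)^n\chi_{-q}(\mX,H)$.
\end{Th}

Here the $\mX_\eta$ are the twisted sectors of the orbifold $\mX$ indexed by a finite set $G$ of characters, and $J(\eta)$ is a product of Gauss sums; see \S\ref{sectors}. For example, let $X$ be the mirror quintic
$$x_1+x_2+x_3+x_4+\frac{z}{x_1x_2x_3x_4}=1,\qquad v(z)=e>0.$$
Then, over every non-archimedean local field,
\begin{equation}\label{quintic}
q^3\int_{X(K)}|\omega|=\frac{5e^3+25e}{6}(q-1)^3+50\,e\,q(q-1)+100\,q(q+1).
\end{equation}
One can read off from this the invariants $H^3=5$, $c_2H=50$ and $c_3=-200$ of the quintic. Remark \ref{gamma} explains that Theorem \ref{th3} is a non-archimedean form of the Gamma conjecture.

\subsection{Maximally degenerate threefolds.}
In \S\ref{three} we drop the toric hypotheses in dimension $3$. Denote by $[\lim X]$ the motivic nearby fiber of $X$, whose Hodge realization is the alternating sum of the limit mixed Hodge structures.

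\begin{Th}\label{th4}
Let $X$ be a geometrically connected Calabi-Yau threefold over $\bC((t))$ having a projective strictly semi-stable model with trivial log canonical bundle. Assume that the special fiber has $\nu$ components and $\kappa>0$ quadruple points, and set $b=\nu-\kappa/6$. Then
$$\int_{X_e}=[\lim X]+\Big(\frac{\kappa e^3}{6}+be\Big)(\bL-1)^3+12\,b\,e\,\bL(\bL-1).$$
Consequently, if $(\mX,\mH)$ is any smooth Calabi-Yau threefold with Hilbert polynomial $\kappa e^3/6+be$, the two sides of (\ref{mf}) differ by the constant $[\lim X]+\frac12c_3(\mX)\,\bL(\bL+1)$.
\end{Th}

\section{Preliminaries.}\label{prel}

\subsection{The relative motivic integral.}\label{rel}
Let $\cX$ be a flat projective $R$-scheme of pure relative dimension $n$, with special fiber $Y$ and generically smooth generic fiber $X$. Let $\omega$ be an $n$-form on the smooth locus of $X$. By an arc we mean a point of the Greenberg scheme of $\cX$. When it converges, the integral of $|\omega|$ over all arcs is an element $\cI(\cX)$ of the dimensional completion $\widehat\cM_Y$ of $K_0(Var_Y)[\bL^{-1}]$. We use two of its properties (\cite{cns}, Chapters 6 and 7).
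\begin{enumerate}[(a)]
\item The integral is countably additive, and the arcs lying on a nowhere dense analytic subset are negligible.
\item Let $\fV$ be a smooth formal $R$-scheme mapping to $\cX$ by a morphism which is an open immersion on generic fibers. If $t^{-m}\omega$ generates $\Omega^n_{\fV/R}$, the arcs coming from $\fV$ contribute $[\fV_k\to Y]\,\bL^{-m}$.
\end{enumerate}
We write $\int_X$ for the image of $\cI(\cX)$ in $\widehat\cM_k$. For $X$ smooth and $\omega$ normalized, it is the image of (\ref{def}). For $k=\bF_q$ the same rules, with classes replaced by numbers of points, compute $q^n\int_{X(K)}|\omega|$.

Let $R=\bC[[t]]$, and assume that $X$ has Gorenstein canonical singularities and that $\omega$ generates its canonical sheaf. Suppose that $\cX'\to\cX$ is a projective resolution whose special fiber $\sum E_j$ is reduced. Suppose also that the exceptional locus over $X$ is a divisor, with closure $\sum G_h$, and that $\sum E_j+\sum G_h$ has strict normal crossings. Such a resolution exists after a finite base change (\cite{kkms}). Write $\sum\mu_jE_j+\sum a_hG_h$ for the divisor of $\omega$ as a section of $\omega_{\cX'/R}$. Let $E^\circ_{J,S}$ be the set of points lying on exactly the $E_j$, $j\in J$, and the $G_h$, $h\in S$. Sorting arcs by their orders along these divisors gives the standard formula ({\it cf.} \cite{ns}, \cite{bn})
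\begin{equation}\label{snc}
\sum_{e\geq1}\cI(\cX_e)z^e=\sum_{J\neq\emptyset,\,S}[E^\circ_{J,S}]\,(\bL-1)^{|J|-1}\,w_S\prod_{j\in J}\frac{\bL^{-\mu_j}z}{1-\bL^{-\mu_j}z},
\end{equation}
where $w_S=\prod_{h\in S}(\bL-1)/(\bL^{a_h+1}-1)$. If there are no $G_h$, it holds before completion.

\subsection{The twisted Hirzebruch genus.}\label{genus}
Let $H$ be a line bundle on a projective variety $Y$ in characteristic $0$. The motivic Chern class of Brasselet, Sch\"urmann and Yokura (\cite{bsy}, Theorem 2.1) yields a homomorphism
$$\chi_y(\,\cdot\,,H):K_0(Var_Y)\to\bZ[y]$$
that takes $[V\to Y]$ to $\chi_y(V,H)$ when $V$ is smooth and projective. If $\partial\subset V$ is a strict normal crossing divisor, then
\begin{equation}\label{open}
\chi_y(V-\partial,H)=\sum_p\chi\big(V,\Omega^p_V(\log\partial)(-\partial)\otimes H\big)\,y^p.
\end{equation}
On a projective variety with quotient singularities $\chi_y$ is computed by reflexive differential forms. The homomorphism turns multiplication by $\bL$ into multiplication by $-y$, and we shall write $y=-\bL$. Since the degree in $y$ is bounded by the dimension, it extends to a map $\widehat\cM_Y\to\bZ((\bL^{-1}))$.

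In the notation of \S\ref{rel}, let $G_S^\circ$ be the set of points of the generic fiber of $\cX'$ lying on exactly the $G_h$, $h\in S$. The stringy genus
$$\chi^{st}_{-\bL}(X,H)=\sum_Sw_S\,\chi_{-\bL}(G_S^\circ,H)$$
is independent of the resolution (\cite{ba}, \cite{bsy}). The next result is a form of the specialization property of motivic Chern classes ({\it cf.} \cite{sch}).

\begin{pr}\label{const}
Let $R=\bC[[t]]$, let $X$ have Gorenstein canonical singularities, let $\omega$ generate its canonical sheaf, and let $H$ be a line bundle on $\cX$. If $\chi_{-\bL}(\cI(\cX_e),H)=F(e)$ for a polynomial $F$ and all $e\geq1$, then $F(0)=\chi^{st}_{-\bL}(X,H)$.
\end{pr}

\begin{proof}
A base change does not alter $F(0)$, so we may assume that (\ref{snc}) applies. Applying $\chi_{-\bL}(\,\cdot\,,H)$ to it we get an equality of rational functions of $z$ over $\bQ((\bL^{-1}))$. The value of $\sum_{e\geq1}F(e)z^e$ at $z=\infty$ is $-F(0)$. Hence
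$$F(0)=\sum_Sw_S\sum_{J\neq\emptyset}(1-\bL)^{|J|-1}\chi_{-\bL}(E^\circ_{J,S},H).$$
Fix $S$. The scheme $W=\bigcap_{h\in S}G_h$ is strictly semi-stable over $R$. Let $\partial$ be the divisor cut on it by the other $G_h$, and set $W_J=W\cap\bigcap_{j\in J}E_j$. Let $\Omega$ be the bundle of relative $1$-forms on $W$ with logarithmic poles along $W_k+\partial$. By (\ref{open}) and flatness, $\chi_{-\bL}(G_S^\circ,H)$ is the Euler characteristic of the restriction to $W_k$ of
$$\sum_p(-\bL)^p\,\textstyle\bigwedge^p\Omega\otimes H(-\partial).$$
Filtering $\cO_{W_k}$ by the ideals of its skeleta we find
$$[\cO_{W_k}]=\sum_{J\neq\emptyset}\Big[\cO_{W_J}\Big(-\sum_{j\notin J}E_j\Big)\Big].$$
The restriction of $\Omega$ to $W_J$ is an extension of $\cO^{|J|-1}$ by the bundle of $1$-forms with logarithmic poles along $W_J-E^\circ_{J,S}$. So, by (\ref{open}), the inner sum in the formula for $F(0)$ equals $\chi_{-\bL}(G_S^\circ,H)$.
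\end{proof}

\subsection{Toric varieties.}
For a lattice polytope $\tau$ of full dimension $d$ we denote by $P_\tau$ its projective toric variety. A lattice polytope $\Delta$ is {\it subordinate} to $\tau$ if the normal fan of $\tau$ refines that of $\Delta$. It then defines a globally generated line bundle $\cO(\Delta)$ on $P_\tau$. For a linear combination $\xi$ of line bundles set
$$\langle\xi\rangle_\tau=\chi(P_\tau,\omega_{P_\tau}\otimes\xi).$$
This does not depend on the ground field. By toric Kodaira vanishing (\cite{cls}, Chapter 9), $\langle\cO(\tau+\Delta)\rangle_\tau$ is the number of interior lattice points of $\tau+\Delta$. A point is its own interior.

For a line bundle $T$ we interpret $(\bL-T)^{-1}$ as $\sum_{j\geq0}T^j\bL^{-j-1}$. A product of more than $d$ factors of the form $T-1$ has Euler characteristic zero against any sheaf. So, inside the bracket, we may also use the finite expansion
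\begin{equation}\label{nilp}
\frac{T-1}{\bL-T}=\sum_{j\geq1}\Big(\frac{T-1}{\bL-1}\Big)^j.
\end{equation}

Given effective Cartier divisors $Z_1,\dots,Z_r$ on $P_\tau$, set $Z_I=\bigcap_{i\in I}Z_i$. We call the divisors {\it transversal} if, for every torus orbit $O$ and every $I$, the scheme $Z_I\cap O$ is empty or smooth of codimension $|I|$ in $O$. We denote by $Z_I^\circ$ the set of points of the open orbit lying on exactly the $Z_i$, $i\in I$. By a dimension count it is dense in $Z_I$. In characteristic $0$ general members of base point free linear systems are transversal. For trivial $H$ the following lemma goes back to Danilov and Khovanskii (\cite{dk}).

\begin{lm}\label{ci}
Let $Z_i$ be transversal divisors on $P_\tau$ over $\bC$, let $T_i=\cO(Z_i)$, and let $O$ be the open orbit. For every line bundle $H$,
$$\chi_{-\bL}(Z_I\cap O,H)=(1-\bL)^d\Big\langle H\prod_{i\in I}\frac{1-T_i}{\bL-T_i}\Big\rangle_\tau.$$
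\end{lm}

\begin{proof}
A toric resolution $\pi$ maps each orbit smoothly onto an orbit and satisfies $R\pi_*\omega=\omega$. So we may assume that $P_\tau$ is smooth. Its boundary $\partial$ then cuts a strict normal crossing divisor on the smooth variety $Z_I$. The class of $\cO_{Z_I}(-\partial)$ is $\omega_{P_\tau}\prod_{i\in I}(1-T_i^{-1})$. The bundle $\Omega^1_{Z_I}(\log\partial)$ is the quotient of $\cO^d$ by $\bigoplus_{i\in I}T_i^{-1}$, so that
$$\sum_p(-\bL)^p\,\Omega^p_{Z_I}(\log\partial)=(1-\bL)^d\prod_{i\in I}(1-\bL T_i^{-1})^{-1}.$$
Now apply (\ref{open}).
\end{proof}

\section{Motivic integral of toric degenerations.}\label{tor}

In this section we prove Theorems \ref{th1} and \ref{th2}.

\subsection{Mirror pairs.}\label{pairs}
A {\it cell datum} $\delta=(\tau,\mtau;\Delta_1,\mD_1,\dots,\Delta_r,\mD_r)$ consists of full-dimensional lattice polytopes $\tau$ and $\mtau$ in lattices $M$ and $\check M$ of ranks $d$ and $c$, with $d+c=n$, together with polytopes $\Delta_i$ subordinate to $\tau$ and $\mD_i$ subordinate to $\mtau$. We consider cell data up to isomorphisms of the lattices and translations of the polytopes. The {\it dual} datum $\check\delta$ is obtained by exchanging $\tau$ with $\mtau$ and $\Delta_i$ with $\mD_i$.

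For $I\subset\{1,\dots,r\}$ let $C_I\subset(M\oplus\bZ e_0\oplus\bZ^I)_\bR$ be the cone spanned by $\tau\times e_0$ and the $\Delta_i\times e_i$, $i\in I$. Let
$$A_I\subset K[M^*\oplus\bZ^I]$$
be the $R$-span of the monomials $t^{a_0}z^\nu s^a$ for which $(\nu,a_0,a)$ lies in the dual cone. This is the local model of Gross and Siebert (\cite{gs2}, \S2.1). The scheme $\spec A_I$ is normal and has reduced special fiber. Its generic fiber is the Gorenstein toric variety of the face $C_I^h$ spanned by the $\Delta_i\times e_i$. The function $\prod s_i$ vanishes to order one along each horizontal toric divisor, so the form
$$\omega_I=d\log z_1\cdots d\log z_d\prod_{i\in I}ds_i$$
generates the top differential forms on the smooth locus of $\spec A_I$ over $R$. We denote by $o$ the fixed point of the special fiber.

\begin{df}\label{adm}
Let $\cX$ be a normal flat projective $R$-scheme of pure relative dimension $n$, let $H$ be an ample line bundle, and let $\omega$ be a generator of $\Omega^n_{\cX/R}$ on the smooth locus. We call $(\cX,H,\omega)$ an {\it admissible toric degeneration} if its special fiber $Y$ is partitioned into finitely many locally closed strata $O$, each equipped with a cell datum and with transversal divisors $Z_i\in|\cO(\mD_i)|$ on $P_{\mtau,k}$, subject to two conditions.
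\begin{enumerate}[(1)]
\item There is a morphism $P_{\mtau,k}\to Y$ which identifies the open orbit with $O$ and pulls $H$ back to $\cO(\mtau)$.
\item Every point of $Z_I^\circ\subset O$ has an open neighborhood $\fU$ in the $t$-adic completion of $\cX$ with a smooth $R$-morphism $\phi$ to the completion of $\spec A_I$, such that $\phi^{-1}(o)=\fU\cap Z_I^\circ$.
\end{enumerate}
Two admissible toric degenerations, possibly over different rings, form a {\it mirror pair} if their strata are in a bijection under which the cell data are dual.
\end{df}

\begin{example}[Batyrev pairs]\label{bat}
Let $\Xi$ be a reflexive polytope of dimension $n+1$. Let $s_0$ be the section of $H=\cO(\Xi)$ on $P_{\Xi,R}$ that vanishes on the toric boundary, and let $f$ be a section whose reduction is transversal. Then $\cX=\{s_0=tf\}$ is admissible. The strata correspond to the proper faces $\mtau$ of $\Xi$. The cell data are $(\tau,\mtau;\tau,\mtau)$, where $\tau$ is the dual face, and $Z_1$ is cut out by $f$.

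Indeed, near a stratum $P_{\Xi,R}$ is the product of a torus and the affine toric scheme $V$ of the cone over $\tau$, and $s_0$ is the monomial on $V$ given by the height function. We have $\spec A_{\{1\}}=\{s_0=ts\}\subset V\times\bA^1$ and $\spec A_\emptyset=\{s_0=t\}\subset V$. Where $f$ vanishes, the chart $\phi$ is given by the projection to $V$ and $s=f$. Elsewhere the unit $f$ is absorbed by the torus action on $V$. Thus dual reflexive polytopes give mirror pairs.
\end{example}

\begin{example}[Gross-Siebert pairs]\label{gs}
Let $(\cX,H)$ be a projective toric degeneration of Calabi-Yau varieties over $\bC[[t]]$ in the sense of (\cite{gs1}, Definition 4.1), with trivial relative dualizing sheaf. Let $(B,\cP,\varphi)$ be its polarized dual intersection complex. Assume that it is simple (\cite{gs1}, Definition 1.60) and, as in (\cite{gs2}), that the cells do not self-intersect. Then $\cX$ is admissible.

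The strata correspond to the cells $\tau\in\cP$. The polytope $\mtau$ is the Newton polytope of $\varphi$ along $\tau$, and $\Delta_i$, $\mD_i$ are the monodromy polytopes. The $Z_i$ are the components of the singular locus of the log structure that meet the stratum, and they have Newton polytopes $\mD_i$. They are transversal because the convex hull of the $\mD_i\times e_i$ is an elementary simplex.

Condition (2) is the content of (\cite{gs2}, \S2). Theorem 2.6 there constructs $\phi$ modulo $t$ on an open subset of the standard affine chart of $\tau$. By Corollary 2.18 the thickenings of $Y$ in $\cX$ are divisorial deformations. By \S2.2 two divisorial liftings to the next order are \'etale locally isomorphic, and their automorphisms form a coherent sheaf. Hence on an affine open set $\phi$ lifts order by order.

The discrete Legendre transform replaces each cell datum by its dual (\cite{gs1}, \S1.4, \S1.5; \cite{ru}, Remark 2.3). So Legendre dual degenerations form a mirror pair. Such degenerations are constructed in (\cite{gs3}), and the Batyrev-Borisov construction provides examples (\cite{gr}).
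\end{example}

\subsection{The local computation.}
For a cell datum set $T_0=\cO(\tau)$, $T_i=\cO(\Delta_i)$ on $P_\tau$, and $U_0=\cO(\mtau)$, $U_i=\cO(\mD_i)$ on $P_{\mtau}$. Define
$$Q_I(e)=(\bL-1)^d\Big\langle T_0^{\,e}\prod_{i\in I}\frac{\bL(T_i-1)}{\bL-T_i}\Big\rangle_\tau.$$
By (\ref{nilp}) this is a polynomial in $e$ and $\bL$.

\begin{pr}\label{local}
For an admissible toric degeneration the integral converges and
\begin{equation}\label{locf}
\cI(\cX_e)=\sum_O\sum_{I}\,[Z_I\cap O]\;Q_I(e).
\end{equation}
If the residue field of $K_e$ is $\bF_q$, counting points on the right-hand side gives $q^n\int_{X(K_e)}|\omega|$. If $X$ is smooth, the form $\omega$ is normalized as in (\ref{def}) and (\ref{locf}) holds before completion.
\end{pr}

\begin{proof}
Base change to $K_e$ preserves admissibility and replaces $\tau$ by $e\tau$, as one sees from the definition of $A_I$. So we may assume that $e=1$.

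Let $\phi$ be a chart as in Definition \ref{adm}, with $\fU$ small and affine. Both $\omega$ and the product of $\phi^*\omega_I$ with a generator of the relative top forms of $\phi$ generate $\Omega^n$ on the smooth locus. The complement of this locus has codimension at least $2$ and $\cO(\fU)$ is normal. Hence the two forms differ by a unit.

We may discard the arcs that $\phi$ maps into the horizontal toric boundary. Any other arc has a valuation vector $(w,l)=(v(z),v(s))\in M\oplus\bZ^I$. It reduces to a point of $\phi^{-1}(o)$ if and only if $(w,1,l)$ is an interior point of $C_I$, that is,
\begin{equation}\label{inter}
l_i>0\ \text{ for all } i\in I,\qquad w\in\mathrm{int}\Big(\tau+\sum_{i\in I}l_i\Delta_i\Big).
\end{equation}
For such a vector, map the formal torus of rank $d+|I|$ to $\spec A_I$ by $(z,s)\mapsto(t^wz,t^ls)$, and let $\fV$ be its pullback along $\phi$. Then $\fV$ is smooth over $R$, with special fiber $(\fU\cap Z_I^\circ)\times\bG_m^{d+|I|}$. Its arcs are exactly those with valuation vector $(w,l)$, and $\omega$ has order $\sum l_i$ on it. The number of $w$ satisfying (\ref{inter}) is $\langle T_0\prod T_i^{l_i}\rangle_\tau$. Summing over $l$ and covering $Z_I^\circ$ by charts, we find that the arcs reducing to $Z_I^\circ$ contribute $[Z_I^\circ]P_I$, where
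$$P_I=(\bL-1)^d\Big\langle T_0\prod_{i\in I}\frac{(\bL-1)T_i}{\bL-T_i}\Big\rangle_\tau.$$
Since
$$\frac{(\bL-1)T}{\bL-T}=1+\frac{\bL(T-1)}{\bL-T},$$
we have $P_I=\sum_{J\subset I}Q_J(1)$, and (\ref{locf}) follows. The number of $w$ grows polynomially in $l$, so the same series converges for $\bL=q$ and computes the volume.

Now let $X$ be smooth. The generic fiber of $\fU$ maps smoothly onto the tube of $o$, and this tube meets every torus orbit of the generic fiber of $\spec A_I$. Therefore
\begin{equation}\label{reg}
\text{the cone $C_I^h$ is regular whenever $Z_I^\circ\neq\emptyset$.}
\end{equation}
Choose a regular subdivision of $C_I$ that does not subdivide $C_I^h$. The smooth locus of the resulting toric $R$-scheme pulls back to a weak N\'eron model of the generic fiber of $\fU$. The part of its special fiber that lies over $o$ is a finite union of split tori. Thus, before completion, the arcs reducing to $Z_I^\circ$ contribute $[Z_I^\circ]$ times a Laurent polynomial in $\bL$. This polynomial equals $P_I$, because both compute the integral over the tube of $o$ and $\bZ[\bL^{\pm1}]$ embeds in $\widehat\cM_k$.

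Finally, the term indexed by $(w,l)$ has virtual dimension $n-\sum l_i\leq n$, and equality occurs on the strata of dimension $n$. Hence $\min m_i=0$ in (\ref{def}).
\end{proof}

\subsection{The duality.}
Consider the function
\begin{equation}\label{beta}
\beta(T,U)=1+\frac{\bL(T-1)}{\bL-T}\cdot\frac{1-U}{\bL-U}=\frac{(\bL-1)(\bL-TU)}{(\bL-T)(\bL-U)},
\end{equation}
and attach to a cell datum $\delta$ the expression
$$\Phi_\delta(e,m)=(-1)^c(\bL-1)^n\Big\langle T_0^{\,e}\,U_0^{\,m}\prod_{i=1}^r\beta(T_i,U_i)\Big\rangle_{\tau\times\mtau}.$$
By (\ref{nilp}) it is a polynomial in $e$, $m$ and $\bL$. As $\beta$ is symmetric and $c+d=n$,
\begin{equation}\label{sym}
\Phi_\delta(e,m)=(-1)^n\,\Phi_{\check\delta}(m,e).
\end{equation}
Expanding the product by means of the first expression in (\ref{beta}) we get
\begin{equation}\label{expand}
\Phi_\delta(e,m)=\sum_IQ_I(e)\,(1-\bL)^c\Big\langle U_0^{\,m}\prod_{i\in I}\frac{1-U_i}{\bL-U_i}\Big\rangle_{\mtau}.
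\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Apply $\chi_{-\bL}(\,\cdot\,,H^m)$ to (\ref{locf}). By condition (1) of Definition \ref{adm} we may evaluate each term on $P_{\mtau}$, using Lemma \ref{ci}. Comparing with (\ref{expand}) we obtain
$$F_\cX(e,m)=\sum_\delta\Phi_\delta(e,m),$$
where $\delta$ runs over the cell data of the strata of $\cX$. Thus $F_\cX$ is a polynomial, and the symmetry follows from (\ref{sym}). The singularities of $X$ are Gorenstein and toric, hence canonical, so Proposition \ref{const} gives the value at $e=0$. The last assertion is the equality $F_\cX(e,0)=(-1)^nF_{\mcX}(0,e)$.
\end{proof}

\subsection{Smooth mirrors.}
To pass from the genus of the integral to the integral itself, we show that only Tate classes survive in (\ref{locf}).

\begin{lm}\label{tate}
Under the assumptions of Theorem \ref{th1}, for every stratum $O$ of $\cX$ and every $I$, either $Q_I=0$ or
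$$[Z_I\cap O]=(1-\bL)^c\Big\langle\prod_{i\in I}\frac{1-U_i}{\bL-U_i}\Big\rangle_{\mtau}\quad\text{in }K_0(Var_k).$$
\end{lm}

\begin{proof}
The corresponding stratum of $\mcX$ comes with transversal divisors $\check Z_i\in|T_i|$ on $P_{\tau,\bC}$. If $\check Z_I$ is empty, the Koszul complex of the $\check Z_i$, $i\in I$, is exact. Then $\prod_{i\in I}(T_i-1)=0$ and $Q_I=0$.

Otherwise $\check Z_I^\circ$ is not empty. By (\ref{reg}), applied to $\mcX$, the vertices of the polytopes $\mD_i\times e_i$, $i\in I$, form part of a basis of $\check M\oplus\bZ^I$. So each $\mD_i$ is a standard simplex, of dimension $c_i$ say. If we choose one vertex in each, the edges issuing from these vertices together form part of a basis of $\check M$.

Since $Z_i$ contains no fixed point of $P_{\mtau}$, every vertex of $\mD_i$ occurs in its equation. Hence $Z_I\cap O$ is the product of a split torus and of the varieties
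$$\{1+x_1+\dots+x_{c_i}=0\}\subset\bG_m^{c_i},\qquad i\in I,$$
whose classes are $\big((\bL-1)^{c_i}-(-1)^{c_i}\big)/\bL$. Thus $[Z_I\cap O]$ is a polynomial in $\bL$ that depends neither on the field nor on the equations. To identify it, we take general equations over $\bC$ and apply Lemma \ref{ci} with trivial $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Proposition \ref{local}, Lemma \ref{tate} and (\ref{expand}),
$$\int_{X_e}=\sum_\delta\Phi_\delta(e,0).$$
This holds before completion if $X$ is smooth, and it holds for the volume if $k$ is finite. By (\ref{sym}) the right-hand side equals $(-1)^n\sum_\delta\Phi_{\check\delta}(0,e)$. As in the proof of Theorem \ref{th2}, the latter sum is $F_{\mcX}(0,e)$, which equals $\chi_{-\bL}(\mX,\mH^e)$ by Proposition \ref{const}.
\end{proof}

\begin{example}
In Example \ref{bat} let $\Xi$ be dual to the Newton polytope of the quintic, so that $\mX$ is a quintic and $\mH=\cO(5)$. There are $\binom5{c+1}$ strata of dimension $c$. For each of them $\mtau$ is a standard simplex and $\tau$ is five times a standard simplex. For $e=1$, the strata of dimension $0,1,2,3$ contribute to (\ref{locf})
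\begin{gather*}
20(\bL-1)^3,\qquad 60(\bL-1)^3+300\,\bL(\bL-1)+250\,\bL,\\
40(\bL-1)^3+50\,\bL(\bL-2),\qquad 5(\bL-1)^3.
\end{gather*}
The sum is $125(\bL-1)^3+350\,\bL^2-150\,\bL$. This agrees with (\ref{quintic}) for $v(z)=5$, which is proved independently in the next section.
\end{example}

\section{The $p$-adic volume of complete intersections.}\label{sbb}

In this section we prove Theorem \ref{th3}. We keep the notation and the assumptions of \S\ref{ibb}. No model of $X$ is needed. We use the stationary phase method for non-degenerate polynomials, as in the work of Denef and Sperber (\cite{ds}).

\subsection{Twisted sectors.}\label{sectors}
Let $\psi$ be a character of $K$ that is trivial on $R$ but not on $t^{-1}R$, and let $\bar\psi(u)=\psi(u/t)$ be the induced character of $k$. Denote by $\bar c_a\in k^*$ the reduction of $c_at^{-v(c_a)}$, and by $P_\sigma\subset P$ the closure of the orbit $O_\sigma$ of a cone $\sigma$.

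Let $G$ be the set of collections $\eta=(\eta_a)_{a\in A}$ of characters of $k^*$ such that
$$\prod_a\eta_a(x^{m_a})=1\quad\text{for all }x\in\mathrm{Hom}(M,k^*),$$
and such that the $m_a$ with $\eta_a\neq1$ are the ray generators of a cone $\sigma(\eta)\in\Sigma$. We set
$$\mX_\eta=\mX\cap P_{\sigma(\eta)},\qquad J(\eta)=\prod_{a\in A}J_a(\eta_a),\qquad J_a(\theta)=-\sum_{u\in k^*}\theta(u)^{-1}\bar\psi(\bar c_au).$$
Note that $J_a(1)=1$. For $\eta\neq1$ the cone $\sigma(\eta)$ is not regular, so $\mX_\eta$ lies in the singular locus of $P$. Hence the last assertion of Theorem \ref{th3} follows from the formula.

\subsection{Proof of Theorem \ref{th3}.}
Set $g(x,y)=\sum_iy_if_i(x)$. Its terms are $y_ic_ax^{m_a}$, for $a\in A_i$, and $-y_i$. Their exponents are $(m_a,e_i)$ and $(0,e_i)$. For $j\in\bR^r_{\geq0}$ let
$$\Pi_j=\{w\in M^*_\bR:\ \langle m_a,w\rangle+v(c_a)+j_i\geq0\ \text{ for all } i \text{ and } a\in A_i\}$$
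be the polytope of the divisor $H+\sum j_iE_i$. This divisor is ample, so the normal fan of $\Pi_j$ is $\Sigma$.

\medskip
{\it Step 1.} We claim that, at any point $(x,y)$ over $\overline K$ with $y\neq0$, the terms of $g$ of smallest valuation have exponents that are linearly independent modulo $\mathrm{char}\,k$. Let $\mu$ be this valuation and set $j_i=v(y_i)-\mu\geq0$, taking $j_i$ very large if $y_i=0$. Then $v(x)\in\Pi_j$. The indices $a$ of the terms of valuation $\mu$ correspond to the facets of $\Pi_j$ containing $v(x)$, so they are the rays of a cone of $\Sigma$. The claim follows from the assumption on multiplicities.

In particular, the logarithmic derivatives of $g$ do not vanish simultaneously when $y\neq0$. This means that the $df_i$ are independent along $X$, so $X$ is smooth.

\medskip
{\it Step 2.} For $w\in M^*$ let $B_w$ be the compact set of $K$-points of the torus with $v(x)=w$. It has measure $(1-q^{-1})^{n+r}$ for $|d\log x|$. By Step 1, for large $N$,
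\begin{align*}
\int_{X(K)\cap B_w}|\omega|&=q^{Nr}\,\mathrm{meas}\{x\in B_w:\ f(x)\in t^NR^r\}\\
&=\int_{t^{-N}R^r}\int_{B_w}\psi(g(x,y))\,|d\log x|\,|dy|.
\end{align*}
We split the last integral into the pieces $\Gamma_{w,j}$ on which $v(y_i)=j_i-1$, for $j\in\bZ^r$. On such a piece the smallest valuation $\mu$ of a term of $g$ is constant.

Suppose that $\mu\leq-2$. Multiply the coordinates $(x,y)$ by $1+t^{-\mu-1}\xi$, with $\xi\in R^{n+r}$. Modulo $R$ this changes $g$ by $t^{-1}$ times a linear form in $\xi$, which is nonzero modulo $t$ by Step 1. Averaging over $\xi$ we get $\Gamma_{w,j}=0$. So only the pieces with $\mu\geq-1$ remain, that is, those with $j\geq0$ and $w\in\Pi_j$.

\medskip
{\it Step 3.} Let $j\geq0$ and let $w$ be an interior point of the face of $\Pi_j$ that corresponds to $\sigma$. Then the mean value of $\psi(g)$ on the piece is the mean value, over the finite torus, of
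$$\prod_i\prod_{a\in A_i\cap\sigma}\bar\psi(\bar c_ay_ix^{m_a})\prod_{i:\,j_i=0}\bar\psi(-y_i).$$
Since $E_i$ is Cartier, there is a cocharacter $\lambda_i\in M^*$ whose value on a ray generator $m_a$ of $\sigma$ is $1$ if $a\in A_i$ and $0$ otherwise. Translating $x$ by $\prod\lambda_i(y_i)^{-1}$ removes $y$ from the first product. By Fourier inversion,
$$\bar\psi(\bar c_au)=(1-q)^{-1}\sum_\theta J_a(\theta)\,\theta(u),$$
so the mean value of that product is
$$(1-q)^{-\dim\sigma}\sum_{\eta\in G,\ \sigma(\eta)\subset\sigma}J(\eta).$$

The set $v(y_i)=j_i-1$ has measure $(q-1)q^{-j_i}$, and the mean value of $\bar\psi(-y_i)$ is $(1-q)^{-1}$. So the variable $y_i$ contributes the factor $-1$ if $j_i=0$, and $(q-1)q^{-j_i}$ if $j_i>0$. In both cases this factor is $-q\,b_{j_i}$, where
$$\sum_{l\geq0}b_l\,T^l=\frac{1-T}{q-T}.$$
As $\dim P_\sigma=n+r-\dim\sigma$, we conclude that
$$\Gamma_{w,j}=(-q)^{-n}(1-q)^{\dim P_\sigma}\prod_ib_{j_i}\sum_{\sigma(\eta)\subset\sigma}J(\eta).$$

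\medskip
{\it Step 4.} For given $j$ and $\sigma$, the number of lattice points $w$ as in Step 3 is
$$\chi\Big(P_\sigma,\ \omega_{P_\sigma}\Big(H+\sum j_iE_i\Big)\Big).$$
It is polynomial in $j$, so $\sum\Gamma_{w,j}$ converges absolutely. Summing over $w$ and $j$ and applying Lemma \ref{ci} to $P_\sigma$, we obtain
$$\int_{X(K)}|\omega|=(-q)^{-n}\sum_{\eta\in G}J(\eta)\sum_{\sigma\supset\sigma(\eta)}\chi_{-q}(\mX\cap O_\sigma,H).$$
By additivity the inner sum is $\chi_{-q}(\mX_\eta,H)$. This proves the theorem. \qed

\begin{rem}\label{gamma}
Let $\Gamma_K(s)=(1-q^{s-1})/(1-q^{-s})$ be the gamma factor of the local field $K$. Assume that $\mX$ avoids the singular locus of $P$, and let $\alpha_1,\dots,\alpha_n$ be the Chern roots of its tangent bundle. Since $c_1(\mX)=0$, the Riemann-Roch theorem rewrites Theorem \ref{th3} as
$$\int_{X(K)}|\omega|=\int_{\mX}\exp(H)\prod_{i=1}^n\alpha_i\,\Gamma_K\Big(\frac{\alpha_i}{\log q}\Big).$$
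The Gamma conjecture for periods (\cite{ir}, \cite{agis}) describes the asymptotics of the volume of the positive real locus of $X$ by a formula of the same shape, with Euler's gamma function in place of $\Gamma_K$. Over a non-archimedean field there is no error term.
\end{rem}

\section{Maximally degenerate threefolds.}\label{three}

For a smooth Calabi-Yau threefold the Riemann-Roch theorem gives
$$\chi(\mH^e)=\frac{e^3\mH^3}{6}+\frac{e\,c_2\mH}{12},\qquad\chi(\Omega^p\otimes\mH^e)=3\chi(\mH^e)-e\,c_2\mH+(-1)^p\frac{c_3}{2}\quad(p=1,2).$$
Therefore
\begin{equation}\label{rr}
-\chi_{-\bL}(\mX,\mH^e)=\chi(\mH^e)(\bL-1)^3+e\,(c_2\mH)\,\bL(\bL-1)-\frac{c_3}{2}\,\bL(\bL+1).
\end{equation}
Together with Theorem \ref{th3} this yields (\ref{quintic}). It also shows that the second assertion of Theorem \ref{th4} follows from the first, since the Hilbert polynomial determines $c_2\mH=12b$.

\begin{proof}[Proof of Theorem \ref{th4}]
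Let $Y$ be the special fiber. By a stratum $V$ we mean a connected component of an intersection of components of $Y$. Its boundary $\partial V$ is an anticanonical divisor, and we set $V^\circ=V-\partial V$. Let $f_j$ be the number of strata of codimension $j$ in $Y$, so that $f_0=\nu$ and $f_3=\kappa$. By (\ref{snc}),
\begin{equation}\label{kul}
\int_{X_e}=\sum_{j=0}^3\binom{e-1}{j}(\bL-1)^j\sum_{\mathrm{codim}\,V=j}[V^\circ].
\end{equation}
This is a polynomial in $e$, and its value at $e=0$ is $[\lim X]$.

The minimal strata of a projective log Calabi-Yau pair all have the same dimension (\cite{ko}, Theorem 4.40). As $Y$ is connected, it follows that every stratum contains a quadruple point. Such a stratum is rationally connected (\cite{kx}, Proposition 19). Hence
$$f_0-f_1+f_2-f_3=\chi(\cO_Y)=\chi(\cO_X)=0.$$
A stratum of dimension $1$ is a projective line with two quadruple points. Thus $f_2=2\kappa$ and $f_1=\nu+\kappa$, which gives
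\begin{equation}\label{ehr}
\sum_jf_j\binom{e-1}{j}=\frac{\kappa e^3}{6}+be.
\end{equation}

A stratum $V$ of dimension $2$ is a rational surface, and $\partial V$ is a cycle of rational curves $C$. Noether's formula gives
$$[V^\circ]=(\bL-1)^2+\Big(12-\sum_{C\subset\partial V}\big(3+(C^2)_V\big)\Big)\bL.$$
Each $C$ lies on three such surfaces. Since $Y\cdot C=0$, its three self-intersection numbers add up to $-2$. So the sum over all $V$ of the coefficients of $\bL$ in the last term is
$$12f_1-7f_2=12\nu-2\kappa=12b.$$
Substitute this and (\ref{ehr}) into (\ref{kul}), and subtract the value at $e=0$. The components of $Y$ drop out, and we are left with the asserted formula.
\end{proof}

\begin{rem}
The polynomial (\ref{ehr}) counts the points with denominator $e$ in the dual complex of $Y$. These points index the theta basis in degree $e$ of the intrinsic mirror of Gross and Siebert (\cite{gs4}). So whenever that mirror is a smooth polarized Calabi-Yau threefold, (\ref{mf}) holds for it up to a term independent of $e$. The Hodge realization of this term vanishes exactly when the alternating sum of the limit mixed Hodge structures of $X$ is $-\frac12c_3(\mX)(\bQ(-1)+\bQ(-2))$.
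\end{rem}

\end{document}
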